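\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbot}{d_{\mathrm{bot}}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\title{Approximating Generating Function Barcodes\\ with Complexes of Optimal Size}
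\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the generating function barcode of a composition of $N$ compactly supported $C^1$-small Hamiltonian diffeomorphisms of $\RR^{2n}$, up to an error $\eps$, using a cell complex with $2^{O(nN)}(n/\eps)^n$ cells. The algorithm of Haim-Kislev and Karin uses on the order of $\eps^{-2nN}$ cells. For each $n$, our size is optimal up to the constant in $2^{O(nN)}$. We also show that for every $n\ge2$ the problem is PSPACE-complete, even if only the spectral norm is required.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The action filtration turns the Floer homology of a Hamiltonian diffeomorphism into a persistence module, and the resulting barcode has been a basic tool in symplectic topology since the work of Polterovich and Shelukhin \cite{PS}. For $\varphi\in\Ham_c(\RR^{2n})$ there is a finite dimensional counterpart, the \emph{GF-barcode} $\cB(\varphi)$, which comes from the generating function homology of Viterbo and Traynor \cite{Vit,Tr}. It has two infinite bars, and the distance between their endpoints is the spectral norm $\gamma(\varphi)$.

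Haim-Kislev and Karin \cite{HK} defined this barcode and showed that it can be approximated in the bottleneck distance $\dbot$. Their algorithm takes a decomposition $\varphi=\varphi_N\circ\dots\circ\varphi_1$ into $C^1$-small factors and evaluates a generating function of $\varphi$ on a uniform grid in $\RR^{2nN}$. Its running time is polynomial in $1/\eps$ of degree $6nN$, and is super-exponential in $N$. We know of no later improvement of these bounds.

In this paper we make the degree independent of $N$ and the dependence on $N$ singly exponential. Our $C^1$-small maps are the elements of
\[
\cC_R=\left\{\varphi\in\Ham_c(\RR^{2n})\,;\ \supp\varphi\subset\BB_R,\ \|D\varphi-\Id\|_{\mathrm{op}}\le\tfrac12\right\},
\]
and $\cC_R^N$ is the set of compositions of $N$ of them. The letters $c,C$ denote positive absolute constants, and subscripts indicate any dependence. We fix $\omega>2$ such that $M\times M$ matrices over $\ZZ_2$ can be multiplied in $O(M^\omega)$ operations, for instance $\omega=2.38$.

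\begin{theorem}\label{thm:intro}
Let $\varphi_1,\dots,\varphi_N\in\cC_R$ and $0<\eps\le R^2$. There is an algorithm which reads the generating functions of the $\varphi_j$ on a lattice with spacing of order $\sqrt{\eps/(nN)}$, builds a cell complex with at most
\[
M=C^{nN}\left(nR^2/\eps\right)^n
\]
cells, and returns after $O(M^\omega)$ operations a barcode $\cB$ with $\dbot\big(\cB,\cB(\varphi_N\circ\dots\circ\varphi_1)\big)\le\eps$.
\end{theorem}

Conjugating by a dilation, we may take $R=1$. For fixed $n$ the two algorithms compare as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & \cite{HK} & this paper\\ \hline
error from samples on $\frac1m\ZZ^{2n}$ & $O(N^2/m)$ & $O(N/m^2)$\\
number of cells & $N^{O(N)}\eps^{-2nN}$ & $2^{O(N)}\eps^{-n}$\\
number of operations & $N^{O(N)}\eps^{-6nN}$ & $2^{O(N)}\eps^{-\omega n}$
\end{tabular}
\end{center}
The next theorem shows that the first two lines are sharp, and that the $C^1$ bound is needed.

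\begin{theorem}\label{thm:sharp}
Let $n\ge1$.
\begin{enumerate}
\item For $N\ge2$ and $m\ge\sqrt n\,N$, there is $\varphi\in\cC_1^N$ whose factors have generating functions vanishing on $\frac1m\ZZ^{2n}$, and such that $\dbot(\cB(\varphi),\cB(\Id))\ge c\,nN/m^2$.
\item For $N\ge C$ and $\eps\le c_n$, there is $\varphi\in\cC_1^N$ with at least $c_n2^{cnN}\eps^{-n}$ bars longer than $2\eps$.
\item For $T>0$, $N\ge1$ and $\eps\le c_{n,T}$, there is $\psi$ supported in $\BB_1$, with $\|\psi-\Id\|_{C^0}\le T$ and with a generating function without auxiliary variables, such that $\psi^N$ has at least $(c_{n,T}/\eps)^{2nN}$ bars longer than $2\eps$.
\end{enumerate}
\end{theorem}

Every bar longer than $2\eps$ must be matched by a bar of the approximation. So by part 2, any complex that gives an $\eps$-approximation has, in the worst case, at least $c_n2^{cnN}\eps^{-n}$ cells. Part 3 concerns the larger class allowed in \cite[Theorem 3.1]{HK}, where only a $C^0$ bound is imposed. In that class the exponent $2nN$ of the uniform grid cannot be lowered.

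What one would most like is an algorithm that is polynomial in both $N$ and $1/\eps$. Part 2 excludes this if the bars are listed one by one. However, a barcode with rounded endpoints and multiplicities written in binary has polynomial size, and the spectral norm is a single number. These shorter outputs do not help.

\begin{theorem}\label{thm:hard}
Fix $n\ge2$. Given samples of the factors of $\varphi\in\cC_1^N$, with $N$ and $1/\eps$ written in unary, it is PSPACE-hard to compute $\gamma(\varphi)$ up to an error $\eps$, and hence also $\cB(\varphi)$. Both can be computed in polynomial space. Thus an algorithm with running time polynomial in $N$ and $1/\eps$ exists if and only if $\mathrm{P}=\mathrm{PSPACE}$.
\end{theorem}

The algorithm follows a suggestion in \cite[Section 3.7]{HK} to use small cells only near critical points. We take cubes whose diameter is proportional to the norm of the gradient. Points with a small gradient are approximate orbits of the factors, so they form a set of effective dimension $2n$, and this bounds the number of cubes. On the large cubes the generating function is approximated badly. We therefore filter the complex twice, from above and from below, and take the image of one homology in the other. A single step of gradient descent shows that this image has the right barcode.

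Adaptive cubical grids for the persistence of functions were used by Jaquette and Kram\'ar \cite{JK} and by D\l otko and Wanner \cite{DW}. The use of images of nested filtrations comes from \cite{CGOS,CEHM}. Exponential growth of the number of bars is the subject of the barcode entropy of \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. Our examples for it are a version of the egg-beater maps of \cite{PS}, analysed as in the anti-integrable limit \cite{AA}. An earlier hardness result in symplectic geometry is the NP-hardness of the EHZ capacity of polytopes, due to Leipold and Vallentin \cite{LV}, in which the dimension is part of the input.

Two questions remain open. We do not close the gap between the size $M$ and the running time $M^\omega$. We also do not decide whether a polynomial algorithm exists for $n=1$ when multiplicities are written in binary.

\subsection*{Structure of the paper}
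Section \ref{sec:prelim} collects the facts we need about generating functions. Section \ref{sec:algo} describes the algorithm and proves Theorem \ref{thm:intro}. Section \ref{sec:examples} contains the examples that prove Theorem \ref{thm:sharp}, and Section \ref{sec:hard} proves Theorem \ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

Homology is taken with $\ZZ_2$ coefficients. We fix a smooth function $\chi:[0,\infty)\to[0,1]$, given by the usual formula with $e^{-1/t}$, that equals $1$ on $[0,1]$, vanishes on $[2,\infty)$ and has $|\chi'|\le3$. We put $\beta(w)=\chi(2|w|)$ for $w\in\RR^{2n}$.

\subsection{Generating functions of $C^1$-small maps}

A compactly supported function $S_0:\RR^{2n}\to\RR$ \emph{generates} $\varphi$ if
\[
\varphi(q,p)=(Q,P)\iff P-p=\partial_QS_0(Q,p),\quad q-Q=\partial_pS_0(Q,p).
\]
In that case $R^{-2}S_0(R\,\cdot)$ generates $R^{-1}\varphi(R\,\cdot)$. This \emph{rescaling} takes $\cC_R$ to $\cC_1$ and divides barcodes by $R^2$.

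\begin{lemma}\label{lem:small}
Every $\varphi\in\cC_1$ is generated by a function $S_0$ supported in $\BB_1$, with $\|D^2S_0\|\le1$, $|\nabla S_0|\le1$ and $|S_0|\le\frac12$. The map $Q\mapsto Q+\partial_pS_0(Q,p)$ is a diffeomorphism with Jacobian at least $(2/3)^n$.

Conversely, a smooth function $S_0$ supported in $\BB_R$ with $\|\partial_Q\partial_pS_0\|\le\frac12$ generates a Hamiltonian diffeomorphism supported in $\BB_R$. This diffeomorphism lies in $\cC_R$ if $\|D^2S_0\|\le\frac13$.
\end{lemma}

\begin{proof}
For existence see \cite[Lemma 9.2.1]{MS}. Take two points $(q,p)$ at distance $a$. Let $a'$ be the distance between the corresponding points $(Q,p)$, and let $e$ be the distance between the two values of $\varphi-\Id$. Then $e$ is also the distance between the two values of $\nabla S_0$, and $|a-a'|\le e$. So $e\le a/2$ implies $e\le a'$, and $e\le a'/3$ implies $e\le a/2$. This gives both statements about the Hessian. The bounds on $\nabla S_0$ and $S_0$ follow by integrating from $\partial\BB_1$. The map $Q\mapsto Q+\partial_pS_0$ is inverse to $q\mapsto Q$, whose differential has norm at most $3/2$.

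For the converse, the maps $Q\mapsto Q+t\partial_pS_0$ and $p\mapsto p+t\partial_QS_0$ are diffeomorphisms for $t\in[0,1]$. Hence $tS_0$ generates a Hamiltonian isotopy supported in $\BB_R$.
\end{proof}

\subsection{Composition formula}

Let $S_j$ generate $\varphi_j\in\cC_1$ and let $\varphi=\varphi_N\circ\dots\circ\varphi_1$. Adding an identity factor if needed, assume $N\ge2$. Put
\[
D=2nN,\qquad i=n(N-1),\qquad r=2N^2,\qquad b=N^2.
\]
For $z=(z_1,\dots,z_N)\in\RR^D$ with $z_j=(q_j,p_j)$, and with indices taken modulo $N$, the \emph{discrete action} \cite{Ch} is
\begin{equation}\label{eq:action}
A(z)=\cQ(z)+\sum_{j=1}^NS_j(z_j),\qquad \cQ(z)=\sum_{j=1}^N\langle p_j,q_j-q_{j-1}\rangle .
\end{equation}
Up to a shift of indices this is Chekanov's composition formula \cite[Section 3.1]{HK}. It is a generating function of $\varphi$ with base variable $x=(q_N,p_1)$.

The kernel of $\cQ$ is the diagonal $\Delta\cong\RR^{2n}$. Write $\Delta^\perp=E^-\oplus E^+$ for the negative and positive eigenspaces, each of dimension $i$. Let $\xi=(\xi^-,\xi^+)$ be the projection of $z$ to $\Delta^\perp$. Then $(x,\xi)$ are linear coordinates, and $|z_j-x|\le\sqrt2\,|\xi|$. The non-zero eigenvalues of the Hessian of $\cQ$ are $\pm2\sin(\pi k/N)$ with $0<k<N$. Together with Lemma \ref{lem:small} this gives
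\begin{equation}\label{eq:bounds}
\tfrac4N|\xi|\le|\nabla\cQ|\le2|\xi|,\qquad |A-\cQ|\le\tfrac N2,\qquad|\nabla(A-\cQ)|\le\sqrt N,\qquad\|D^2A\|\le3 .
\end{equation}

As in \cite[Section 3.2]{HK}, we cut off in the fiber direction:
\begin{equation}\label{eq:gfqi}
S=\cQ+\chi\big(|\xi|/12r\big)(A-\cQ).
\end{equation}
This creates no fiber-critical points. Indeed, subtracting an element of $\Delta$ from $\nabla\cQ/|\nabla\cQ|$ gives a vector $w$ tangent to the fiber with all $|w_j|\le\sqrt2$. For $|\xi|\ge12r$ we get $dS(w)\ge\frac4N|\xi|-\sqrt2N-1>0$, and the same holds for $A$. Moreover $S=\cQ$ when $|x|\ge35r$. So $S$ is a normalized generating function quadratic at infinity (GFQI) of $\varphi$. For arbitrary compactly supported generating functions $S_j$, the same holds with any sufficiently large $r$.

We have $|\nabla(S-\cQ)|\le2\sqrt N$, so $S=A$ near every critical point of $S$. At such a point \eqref{eq:bounds} gives $|\cQ|=\frac12|\langle\nabla\cQ,\xi\rangle|\le N^2/8$. Hence all critical values of $S$ lie in $(-b/2,b/2)$.

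\subsection{Generating function barcode}

Extend $S$ by $\cQ$ to $\mathbb S^{2n}\times\Delta^\perp$. The barcode $\cB(\varphi)$ is the graded barcode of
\[
V_t=H_{*+i}\big(\{S<t\},\{S<-b\}\big),
\]
where $V_t=0$ for $t\le-b$. It does not depend on the choice of normalized GFQI, with $b$ taken large enough \cite{Tr,HK}. We do not assume non-degeneracy. The modules we meet are q-tame, so they have barcodes, up to the type of the endpoints, and $\eps$-interleaved modules have barcodes at distance at most $\eps$ \cite{CdSGO,BL}.

The infinite bars are $(c_-,\infty)$ in degree $0$ and $(c_+,\infty)$ in degree $2n$. The numbers $c_\pm$ are Viterbo's spectral invariants. They are monotone in $S$ and satisfy $c_-\le0\le c_+$, and $\gamma=c_+-c_-$ \cite{Vit}.

\subsection{A min-max formula for $c_-$}

This subsection is needed only in Sections \ref{sec:examples} and \ref{sec:hard}. Let $\Phi:\RR^D\to\RR$ be such that $\Phi-\cQ$ is $2\sqrt N$-Lipschitz, and let $\Sigma_\lambda$ be the sphere of radius $\lambda$ in $E^-$. Define
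\[
\mu(\Phi)=\inf\{t\,;\ \Sigma_\lambda\text{ is null-homologous in }\{\Phi<t\}\text{ for all large }\lambda\}.
\]
Then $\mu$ is monotone and commutes with adding constants, so it is $1$-Lipschitz in the uniform norm. Let $\cN=\{|\xi^-|\le r,\ |\xi^+|\le r\}$ and $\cN^-=\cN\cap\{|\xi^-|=r\}$.

\begin{lemma}\label{lem:minmax}
We have $\mu(\Phi)=\inf_Z\max_Z\Phi$, where $Z$ runs over the relative cycles that generate $H_i(\cN,\cN^-)$. Moreover, $c_-(\varphi)=\mu(A)$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $\Phi$ decreases when $\xi^+$ moves radially inwards in the range $|\xi^+|\ge r/2$, and when $\xi^-$ moves radially outwards in the range $|\xi^-|\ge r/2$. Take a chain in $\{\Phi<t\}$ bounded by $\Sigma_\lambda$, with $\lambda>r$. Retract $\xi^+$ to the ball of radius $r$, subdivide finely, discard the simplices not contained in $\cN$, and push the new boundary out to $\cN^-$. This gives a generating cycle $Z$ in $\{\Phi<t\}$. Conversely, given such a cycle, push its boundary out to $|\xi^-|=\lambda$ and then contract its components in $\Delta$ and $E^+$. These components are bounded, so for large $\lambda$ we stay in $\{\Phi<t\}$. Hence $\Sigma_\lambda$ bounds there.

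By excision, removing the fiber over $\infty$ changes the relative homology defining $V_t$ only in degrees $i+2n$ and $i+2n-1$. So $c_-$ is the level at which $H_i(\{S<t\},\{S<-b\})\to H_i(\RR^D,\{S<-b\})$ becomes onto, with sublevel sets taken in $\RR^D$. This level is $\mu(S)$. Finally $\mu(S)=\mu(A)$, because $S=A$ on $\cN$.
\end{proof}

\section{The approximation algorithm}\label{sec:algo}

Theorem \ref{thm:intro} follows from the next statement by rescaling and taking $m=\big\lceil\sqrt{500nN/\eps}\,\big\rceil$.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $m\in\mathbb N$ satisfy $\eps:=500\,nN/m^2\le1$. There is an algorithm whose input consists of the values on $\frac1m\ZZ^{2n}\cap\BB_1$ of the generating functions of $\varphi_1,\dots,\varphi_N\in\cC_1$, each with an error of at most $m^{-2}$, and whose output is a barcode $\cB$ with $\dbot(\cB,\cB(\varphi))\le\eps$. It builds a complex with at most $M=C^{nN}m^{2n}$ cells in $O(M\log m)$ operations, and extracts $\cB$ in $O(M^\omega)$ operations.
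\end{theorem}

\subsection{GF homology on a compact domain}

Choose $h_1=2^k/m$, with $k\ge0$ an integer, so that $r/2<h_1\sqrt D\le r$. Let $\ell$ be the least multiple of $h_1$ with $\ell\ge100r$. We work on the flat manifold
\[
\cE=\RR^D/\ell\ZZ^{2n}\cong\TT^{2n}\times\Delta^\perp,
\]
where $\ell\ZZ^{2n}\subset\Delta$ acts by translations. The restriction of $S$ to $\{\|x\|_\infty\le\ell/2\}$ defines a smooth function on $\cE$, which we still call $S$. Put $X_k=\{|\xi|\le kr\}\subset\cE$. On $X_{12}$ the function $S$ equals the discrete action of the $\ell$-periodic extensions of the $S_j$. In this section $A$ denotes this periodic action, which still satisfies \eqref{eq:bounds}.

Let $P_t=H_*(\{S<t\})$, with sublevel sets taken in $\cE$. This module is constant for $t\le-b/2$ and for $t\ge b/2$. The map $P_{-b}\to P_b$ is the surjection $H_*(\TT^{2n}\times\mathbb S^{i-1})\to H_*(\TT^{2n})$. So each bar of $P$ is bounded, or is all of $\RR$, or has the form $(-\infty,a]$.

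\begin{lemma}\label{lem:torus}
The finite bars of $\cB(\varphi)$ in degree $k$ are the bounded bars of $P$ in degree $k+i$. The unique bars of the form $(-\infty,a]$ in degrees $i-1$ and $i-1+2n$ end at $c_-$ and $c_+$ respectively.
\end{lemma}

\begin{proof}
By stability we may perturb $S$ so that the modules below have finitely many bars. Let $W_t=H_*(\{S<t\},\{S<-b\})$, taken in $\cE$. By the exact sequence of the pair, $W$ has the same bounded bars as $P$, and each bar $(-\infty,a]$ of $P$ gives a bar $(a,\infty)$ of $W$ one degree higher. These are all the bars of $W$.

Let $Y\subset\TT^{2n}$ be the image of the boundary of the fundamental cube. Then $\TT^{2n}/Y=\mathbb S^{2n}$, and $S=\cQ$ over a neighborhood of $Y$. The Mayer--Vietoris sequence of this collapse is a long exact sequence
\[
\dots\to U\to W\to V\to\dots,
\]
with the degrees of $V$ shifted by $i$. Here $U_t=\widetilde H_{*-i}(Y)$ for $t>0$, and $U_t=0$ for $t\le0$.

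Now $\widetilde H_*(Y)$ is the part of $H_*(\TT^{2n})$ in degrees $1,\dots,2n-1$. Compose $W_t\to W_b=H_{*-i}(\TT^{2n})$ with the projection to this part. For $t\le0$ the composition vanishes, since by excision every class in $W_t$ is carried over the open cube. We thus obtain a morphism $W\to U$ that is a left inverse of $U\to W$. So $W\cong U\oplus V$. The module $U$ has only infinite bars, and none in degrees $i$ and $i+2n$.
\end{proof}

\begin{lemma}\label{lem:compact}
For $k\ge1$ and $|t|\le2b$, the inclusion $\{S<t\}\cap X_k\subset\{S<t\}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Suppose that $\nabla S$ is a multiple of $\xi$ at a point where $S=t$ and $|\xi|\ge r$. Then
\[
(8N-2\sqrt N)|\xi|\le|\langle\nabla S,\xi\rangle|\le2|\cQ|+2\sqrt N|\xi|\le4b+N+2\sqrt N|\xi| .
\]
This gives $4N|\xi|\le5N^2$, which is false. So there is a vector field on $\{|\xi|\ge r\}$ along which $|\xi|$ decreases at unit speed, and along which $S$ strictly decreases at the points of $\{S=t\}$. Its flow, stopped on reaching $X_k$, is a deformation retraction.
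\end{proof}

\subsection{Step 1 -- Constructing a cell complex}

Let $\kappa\subset\cE$ be a closed cube of a lattice $h\ZZ^D$, where $hm$ is a power of two and $h\le h_1$. Let $v$ be its least corner and $\delta=h\sqrt D$ its diameter. The input gives approximate values $\widetilde A$ of $A$ at the corners of $\kappa$. Define
\[
G_\kappa=\Big(\frac{\widetilde A(v+he_k)-\widetilde A(v)}{h}\Big)_{k=1}^D,\qquad e_\kappa=\frac{|G_\kappa|^2}{200}+58\,\delta^2 .
\]
Each difference quotient involves only two samples. So by \eqref{eq:bounds} it is within $\frac32h+2h$ of the corresponding partial derivative at $v$. Also $|\widetilde A(v)-A(v)|\le Nm^{-2}\le\delta^2$. Hence, everywhere on $\kappa$,
\begin{equation}\label{eq:cube}
|\nabla A-G_\kappa|\le7\delta,\qquad|A-\widetilde A(v)|\le\delta|G_\kappa|+8\delta^2\le e_\kappa .
\end{equation}

The \emph{roots} are the cubes of side $h_1$ whose least corner lies in $X_5$. A root is \emph{inner} if this corner lies in $X_3$. The union $K$ of all roots satisfies $X_4\subset K\subset X_6$. The union of the inner roots lies between $X_2$ and $X_4$. Starting from the roots, apply the following rule as long as possible:
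\begin{center}
if $h>1/m$ and $|G_\kappa|<100\,\delta$, split $\kappa$ into $2^D$ cubes of side $h/2$.
\end{center}
The cubes that are not split are the \emph{leaves}.

As in \cite{JK}, the leaves determine a cell structure. For $z\in K$, take a smallest leaf containing $z$, and let $\sigma(z)$ be its relatively open face that contains $z$. Suppose that some $z'\in\sigma(z)$ lay in a smaller leaf. That leaf has an ancestor of the same size as the leaf chosen for $z$. This ancestor contains $\sigma(z)$ and is split, so $z$ would lie in a smaller leaf too. Hence $\sigma(z')=\sigma(z)$, and the sets $\sigma(z)$ partition $K$. Since the lattices are nested, every face of a leaf is a union of such sets. So they are the cells of a regular CW structure on $K$ in which every leaf is a subcomplex. The boundary of a $k$-cell is the sum of the $(k-1)$-cells in its closure.

\subsection{Step 2 -- Filtering the complex}

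For a leaf $\kappa$ with least corner $v$, put
\[
f^-(\kappa)=\widetilde A(v)-e_\kappa,\qquad f^+(\kappa)=\widetilde A(v)+e_\kappa .
\]
If $\kappa$ is not contained in an inner root, we put $f^+(\kappa)=+\infty$ instead. For a cell $\sigma$, let $f^\pm(\sigma)$ be the minimum of $f^\pm$ over the leaves that contain $\sigma$. Let $K^\pm_t$ be the union of the leaves with $f^\pm<t$. Then $K^+_t\subset K^-_t$, and we define
\[
J_t=\im\big(H_*(K_t^+)\to H_*(K_t^-)\big).
\]

\begin{claim}
At every point of a leaf $\kappa$,
\begin{equation}\label{eq:leaf}
2e_\kappa\le\tfrac1{24}|\nabla A|^2+\eps .
\end{equation}
\end{claim}

\begin{proof}[Proof of claim]
If $|G_\kappa|\ge100\delta$, then $2e_\kappa\le0.0216\,|G_\kappa|^2$, while $|\nabla A|\ge0.93\,|G_\kappa|$ by \eqref{eq:cube}. Otherwise $h=1/m$, and $2e_\kappa\le216\,\delta^2=432\,nN/m^2$.
\end{proof}

The error $e_\kappa$ can be much larger than $\eps$. The next lemma shows that this does no harm.

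\begin{lemma}\label{lem:interleave}
There is a persistence module $I$ that is $\eps$-interleaved with $P$, and that coincides with $J$ on $[-b,b]$ and with $P$ for $|t|\ge3b/4$. The map $I_{-b}\to I_b$ is onto.
\end{lemma}

\begin{proof}
By \eqref{eq:cube} we have $K_t^+\subset\{S<t\}\cap X_4\subset K_t^-$. For $|t|\le2b$, Lemma \ref{lem:compact} turns these inclusions into maps
\[
H_*(K_t^+)\xrightarrow{\ \iota_t^+\ }P_t\xrightarrow{\ \iota_t^-\ }H_*(K_t^-),
\]
which are natural in $t$ and whose composition has image $J_t$.

Consider the gradient step $g_s(z)=z-\frac s3\nabla A(z)$ for $s\in[0,1]$, and put $g=g_1$. By \eqref{eq:bounds}, $g_s$ maps $X_k$ into $X_{2k}$ for $k\ge1$. So on $K$ this homotopy stays in the region where $S=A$. Since $\nabla A$ is $3$-Lipschitz,
\begin{equation}\label{eq:descent}
A\circ g_s\le A,\qquad A\circ g\le A-\tfrac16|\nabla A|^2,\qquad|\nabla A|\circ g\le2|\nabla A| .
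\end{equation}

Let $z\in\{S<t\}\cap X_1$. Then $g(z)\in X_2$ lies in a leaf $\kappa$ of an inner root. By \eqref{eq:cube}, \eqref{eq:leaf} and \eqref{eq:descent},
\[
f^+(\kappa)\le A(g(z))+\tfrac1{24}|\nabla A(g(z))|^2+\eps\le A(z)+\eps .
\]
So $g$ maps $\{S<t\}\cap X_1$ into $K^+_{t+\eps}$. Similarly, if $z$ lies in a leaf $\kappa$ with $f^-(\kappa)<t$, then
\[
A(g(z))\le A(z)-\tfrac1{24}|\nabla A(z)|^2\le f^-(\kappa)+\eps .
\]
So $g$ maps $K_t^-$ into $\{S<t+\eps\}$.

The homotopy $g_s$ does not increase $S$. Hence, by Lemma \ref{lem:compact}, the structure map $\pi:P_t\to P_{t+\eps}$ factors through $\iota^+_{t+\eps}$, and it also factors through $\iota_t^-$. Writing $P'_t=\im\iota_t^+$ and $P''_t=\ker\iota_t^-$, we get
\begin{equation}\label{eq:sub}
\pi(P_t)\subset P'_{t+\eps},\qquad\pi(P''_t)=0 .
\end{equation}
Since $\eps\le b/4$ and $P$ is constant on both sides of $(-b/2,b/2)$, it follows that $P'_t=P_t$ and $P''_t=0$ for $3b/4\le|t|\le b$. We use these two equalities to define $P'_t$ and $P''_t$ for $|t|>b$. Then $P'$ and $P''$ are submodules of $P$, and \eqref{eq:sub} holds for all $t$.

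Put $I=P'/(P'\cap P'')$. On $[-b,b]$ the map $\iota^-$ identifies $I$ with $J$. By \eqref{eq:sub}, $\pi$ induces morphisms $P_t\to I_{t+\eps}$ and $I_t\to P_{t+\eps}$, and their compositions are the structure maps. Finally, $I_{-b}\to I_b$ is the surjection $P_{-b}\to P_b$.
\end{proof}

\subsection{Step 3 -- Extracting the barcode}

Form the boundary matrix of $K$, with the rows ordered by $f^+$ and the columns ordered by $f^-$, breaking ties by dimension. Here $+\infty$ is treated as a very large number. Reduce the matrix by adding columns from left to right, and call $(\sigma,\tau)$ a \emph{pivot} if $\sigma$ is the last non-zero entry of the reduced column $\tau$. We use the theorem of Bauer and Schmahl \cite[Section 3.1]{BS}: the barcode of $J$ consists of the non-empty intervals $(f^+(\sigma),f^-(\tau)]$ given by the pivots, in degree $\dim\sigma$, together with some bars that are unbounded above.

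For each pivot with $f^+(\sigma)<f^-(\tau)$ and $|f^-(\tau)|<b$, the algorithm does the following.
\begin{enumerate}
\item If $f^+(\sigma)\ge-b$, it outputs the bar $(f^+(\sigma),f^-(\tau)]$ in degree $\dim\sigma-i$.
\item If $f^+(\sigma)<-b$ and $\dim\sigma-i+1\in\{0,2n\}$, it outputs the bar $(f^-(\tau),\infty)$ in degree $\dim\sigma-i+1$.
\end{enumerate}
Since $I_{-b}\to I_b$ is onto, every bar of $I$ that contains $b$ is all of $\RR$. So the output $\cB$ arises from the barcode of $I$ by the same rule by which $\cB(\varphi)$ arises from the barcode of $P$ in Lemma \ref{lem:torus}. A matching of finite cost preserves degrees and the three types of bars. Lemma \ref{lem:interleave} therefore gives $\dbot(\cB,\cB(\varphi))\le\eps$.

\subsection{Complexity analysis}\label{sec:complexity}

Put $d=D-2n$, so that $D\le2d$.

\begin{lemma}\label{lem:volume}
For every $\lambda>0$,
\[
\vol\{z\in\cE\,;\ |\nabla A(z)|\le\lambda\}\le\ell^{2n}\,(3/2)^{nN}\vol\big(\BB^d_\lambda\big).
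\]
\end{lemma}

\begin{proof}
For $j=2,\dots,N$ we have
\[
\partial_{q_{j-1}}A=\partial_QS_{j-1}(z_{j-1})+p_{j-1}-p_j,\qquad
\partial_{p_j}A=\partial_pS_j(q_j,p_j)+q_j-q_{j-1}.
\]
Given $z_{j-1}$, the first expression determines $p_j$. By Lemma \ref{lem:small}, the second one then determines $q_j$. So the map $\cE\to\TT^{2n}\times\RR^d$ that sends $z$ to $z_1$ and these $d$ derivatives is injective. Its differential is block triangular, with determinant at least $(2/3)^{nN}$ in absolute value. It sends the set in question into $\TT^{2n}\times\BB_\lambda^d$.
\end{proof}

If a cube of side $h$ is split, then $|\nabla A|\le107h\sqrt D$ on it by \eqref{eq:cube}. Since $\vol(\BB_1^d)\le(2\pi e/d)^{d/2}$, the number of such cubes is at most
\[
h^{-D}\ell^{2n}(3/2)^{nN}\big(107h\sqrt D\big)^d(2\pi e/d)^{d/2}\le C^D(\ell/h)^{2n}.
\]
The least corner of a root lies within distance $6r\le12h_1\sqrt D$ of one of the $(\ell/h_1)^{2n}$ diagonal lattice points. A ball of this radius contains at most $C^D$ lattice points, which can be listed coordinate by coordinate. So there are at most $C^D(\ell/h_1)^{2n}$ roots.

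Each split cube has $2^D$ children, and each leaf has $3^D$ faces. Summing the geometric series over $h\ge1/m$, and using $\ell\le202N^2$, we find that $K$ has at most
\[
C^D(\ell m)^{2n}\le C^{nN}m^{2n}
\]
cells, where $C$ has been enlarged. A point lies in at most $2^D$ leaves, and they can be found by descending the tree of cubes. This decides whether a face of a leaf is a cell, and gives its values $f^\pm$ and the cells that have it in their boundary. So Steps 1 and 2 take $C^{nN}m^{2n}\log m$ operations.

The number of pivots in a lower left submatrix equals the rank of that submatrix. In other words, after reversing the rows, the pivots form the \emph{rank profile matrix}. For a matrix of size $M$ this is computed in $O(M^\omega)$ operations by Dumas, Pernet and Sultan \cite{DPS}. Theorem \ref{thm:main} is proved.\qed

\section{Examples showing sharpness}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}.

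\subsection{The mesh}

Let $\eta=c/m^2$, and let all $N$ factors be generated by
\[
S_0(q,p)=-\eta\,\beta(q,p)\sum_{k=1}^n\sin^2(\pi mq^k),
\]
which vanishes on $\frac1m\ZZ^{2n}$. The $qq$, $qp$ and $pp$ blocks of its Hessian are bounded by $C\eta m^2$, $C\eta m\sqrt n$ and $C\eta n$ respectively. So for small $c$ it generates an element of $\cC_1$.

The point $w^*$ with all $q^k=\frac1{2m}$ and $p=0$ is critical, and $S_0(w^*)=-n\eta$. Put $\lambda^2=\sqrt n/m$. By Taylor's formula and the assumption $m\ge\sqrt nN$, for small $c$ we have
\[
S_0\big(w^*+(\lambda q,p/\lambda)\big)\le-n\eta+C\eta m\sqrt n\,(|q|^2+|p|^2)\le-n\eta+\tfrac2N(|q|^2+|p|^2).
\]
The map $(q_j,p_j)\mapsto w^*+(\lambda q_j,p_j/\lambda)$ preserves $\cQ$, and it is isotopic to the identity through maps that preserve $\cQ$. Also $\cQ\le-\frac2N|\xi|^2$ on $E^-$. So $A\le-nN\eta$ on the image of $E^-$, and Lemma \ref{lem:minmax} gives $c_-\le-nN\eta$. Since $c_-(\Id)=0$, this proves part 1.

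\subsection{The number of bars}

For $a\ge32$ put
\[
f(w)=-a\sum_{k=1}^{2n}\cos w^k,\qquad S_0(w)=\beta(w/\rho)f(w).
\]
If $\rho\ge C_na$, then $\|\partial_Q\partial_pS_0\|\le\frac12$ and $|\nabla S_0|\le C_na$. So $S_0$ generates a Hamiltonian diffeomorphism $\psi$ supported in $\BB_\rho$. Call $z^0\in(2\pi\ZZ)^{2nk}$ \emph{admissible} if $\|z_j^0-z^0_{j-1}\|_\infty\le a/3$ and $|z_j^0|\le\rho/2-\sqrt{2n}$ for all $j$ modulo $k$.

\begin{lemma}\label{lem:boxes}
The number of bars of $\cB(\psi^k)$ of length at least $a/32$ is at least the number of admissible points.
\end{lemma}

\begin{proof}
Let $A$ be the discrete action of $k$ copies of $S_0$. For each admissible point consider the box $U=\{\|z-z^0\|_\infty\le1\}$, and let $t_U=\min_UA$. The boxes are disjoint, and we may choose the GFQI \eqref{eq:gfqi} to equal $A$ on all of them.

On $U$, every partial derivative of $\cQ$ is at most $a/3+2$ in absolute value. If a coordinate of $z-z^0$ has absolute value in $[\frac12,1]$, the outward derivative of $A$ in that coordinate is therefore at least $a\sin\frac12-a/3-2\ge a/16$. Hence $A\ge t_U+a/32$ on $\partial U$.

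The minimum points define a morphism $\bigoplus_U\ZZ_2(t_U,\infty)\to V$. Counting the points of a $0$-cycle that lie in $U$ defines a morphism $V\to\bigoplus_U\ZZ_2(-\infty,t_U+a/32]$. The image of the composition is $\bigoplus_U\ZZ_2(t_U,t_U+a/32]$, so this module is a subquotient of $V$. Passing to a submodule or a quotient does not increase the number of bars above a given length \cite{BL}.
\end{proof}

To prove part 2, take $a=32$. Let $\psi_t$ be the isotopy generated by $tS_0$ and let $Y_t$ be its vector field. The differential $DY_t$ depends continuously on $t$ and on the derivatives of $S_0$ of orders $1,2,3$ at the corresponding point. At every point these derivatives are within $C_n/\rho$ of those of $\lambda f$, for some constant $\lambda\in[0,1]$. For $\lambda f$ the isotopy is a product of $n$ copies of a planar one, so $\|DY_t\|$ is bounded by an absolute constant. The same then holds for $S_0$ when $\rho\ge C_n$. Cutting the isotopy into short pieces and applying Gr\"onwall's inequality, we get $\psi\in\cC_\rho^{N_0}$ for an absolute constant $N_0$.

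For $N\ge N_0$ let $k=\lfloor N/N_0\rfloor$, so that $\psi^k\in\cC_\rho^N$. The points $z^0_j=2\pi(w+e_j)$, where $w\in2\ZZ^{2n}$, $|w|\le\rho/100$ and $e_j\in\{0,1\}^{2n}$, are admissible and distinct. There are at least $c_n\rho^{2n}4^{nk}$ of them. Rescaling to $\BB_1$ with $\rho^{-2}=3\eps$ proves part 2.

To prove part 3, take $k=N$ and $\rho=La$, with $L$ large in terms of $n$ and $T$. After rescaling to $\BB_1$ we have $\|\psi-\Id\|_{C^0}\le C_n/L\le T$. All points with coordinates in $2\pi\ZZ\cap[0,a/3]$ are admissible. This gives at least $(a/6\pi)^{2nN}$ bars, of rescaled length at least $1/(32L^2a)$. Choose $a$ so that this length is $3\eps$.\qed

\section{Hardness in dimensions four and higher}\label{sec:hard}

We now prove Theorem \ref{thm:hard}. We reduce from the following problem, which is PSPACE-complete by Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}.
\begin{quote}
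Given a 3-CNF formula in $k$ variables and two of its solutions $\alpha^-,\alpha^+\in\{\pm1\}^k$, decide whether they are joined by a path of solutions in which each step changes one variable.
\end{quote}
We may assume that no clause contains a variable twice. Below, ``polynomial'' refers to the size of the formula.

\subsection{Step 1 -- Encoding the formula}

For $u=(u_0,\dots,u_k)\in\RR^{k+1}$ put
\[
F_0(u)=\min\big\{|u_0|,\ 1-(k+1)(|u_0|-1)\big\}+\sum_{l=1}^k\big||u_l|-1\big| .
\]
This function vanishes at the points $(0,\alpha)$ with $\alpha\in\{\pm1\}^k$. It has a pass of height $1$ on each edge of this cube, and passes of height $1$ at the points $(\pm1,\alpha)$. We add \emph{tests} that raise the forbidden passes. Write $[t]=\min\{\max\{t,0\},1\}$. The tests are:
\begin{itemize}
\item for each clause, the function $1-\sum[\pm u_l]$, where the sum runs over the literals of the clause and the sign is the sign of the literal;
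\item for each $l\ge1$, the functions $[-u_0]-[\alpha_l^-u_l]$ and $[u_0]-[\alpha^+_lu_l]$.
\end{itemize}
Number them $\theta_1,\dots,\theta_L$. Each takes values in $[-2,1]$, depends on at most three coordinates and is $1$-Lipschitz in each of them. Define $\theta_s$ for $s\in\RR$ by linear interpolation, keeping it constant in $s$ on both sides of $[1,L]$. Put
\[
F(s,u)=F_0(u)+\tfrac14\theta_s(u)-\dist(s,[1,L]).
\]
The point of this form is that it splits as $F(s,u)=\sum_{l=0}^kF^l(s,u_l)$. The single variable $s$ applies all the tests, and each $u_l$ is needed only once. This is why two degrees of freedom suffice.

\begin{lemma}\label{lem:encode}
\leavevmode
\begin{enumerate}
\item If $\alpha^-$ and $\alpha^+$ are joined, there is a path $u:\RR\to\RR^{k+1}$ with $u_0(\tau)\to\pm\infty$ as $\tau\to\pm\infty$, along which any two coordinates differ by at most $2$ and $F(s,u(\tau))\le1$ for all $s$.
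\item If they are not joined, there are continuous functions $f,g:\RR^{k+1}\to\RR$, with $f-u_0$ and $g$ bounded, such that $F(g(u),u)\ge\frac54$ whenever $f(u)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Go from $(-1,\alpha^-)$ to $(0,\alpha^-)$, then along the edges of a path of solutions to $(0,\alpha^+)$, and then to $(1,\alpha^+)$. On this part $F_0\le1$ and all tests are non-positive. For the clause tests, note that on an edge between two solutions every clause has a true literal whose variable does not change. Extend the path by the two rays $(\pm1,\alpha^\pm)\pm\tau(1,\dots,1)$, $\tau\ge0$. On them $F_0\le1-\tau$ and $\theta_s\le3\tau$, so $F\le1$.

2. Cover $\RR^{k+1}$ by the closed chambers
\[
O_\pm=\{\pm u_0\ge1\},\qquad O_\alpha=\{|u_0|\le1,\ \alpha_lu_l\ge0\text{ for all }l\ge1\}.
\]
Let $\mathcal R$ be the set of solutions joined to $\alpha^-$. Let $O$ be the union of $O_-$ and the chambers $O_\alpha$ with $\alpha\in\mathcal R$, and let $O'$ be the union of the other chambers. Put $f=\dist(\cdot,O)-\dist(\cdot,O')$. Then $f-u_0$ is bounded, and the zero set of $f$ is $O\cap O'$.

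Let $Y=O\cap O'\cap\{F_0\le\frac74\}$. A point $u\in Y$ has $|u_0|\le1$ and satisfies at least one of the equations
\[
|u_0|=1,\quad u_1=0,\quad\dots,\quad u_k=0.
\]
It satisfies only one, because each of them contributes $1$ to $F_0$. Define $u^*$ by $u_l^*=\operatorname{sgn}u_l\in\{0,\pm1\}$ for $l\ge1$, and by $u_0^*=u_0$ if $|u_0|=1$ and $u_0^*=0$ otherwise. Then $u\mapsto u^*$ is locally constant on $Y$, and $F_0(u)=1+\|u-u^*\|_1$.

Some test equals $1$ at $u^*$, as we check in three cases.
\begin{itemize}
\item If $u_l=0$ with $l\ge1$, then $u$ lies between the chambers of two adjacent vertices $\alpha\in\mathcal R$ and $\alpha'\notin\mathcal R$. So $\alpha'$ violates a clause, and the test of that clause equals $1$ at $u^*$.
\item If $u_0=-1$, then $u^*=(-1,\alpha)$ with $\alpha\notin\mathcal R$. So $\alpha_l\ne\alpha_l^-$ for some $l$, and we take the test $[-u_0]-[\alpha_l^-u_l]$.
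\item If $u_0=1$, then $u^*=(1,\alpha)$ with $\alpha\in\mathcal R$. So $\alpha_l\ne\alpha_l^+$ for some $l$, and we take the test $[u_0]-[\alpha_l^+u_l]$.
\end{itemize}
Let $g(u)$ be the number of the first such test. By Tietze's theorem, $g$ extends from the closed set $Y$ to a continuous function $\RR^{k+1}\to[1,L]$. For $u\in Y$ we get
\[
F(g(u),u)\ge1+\|u-u^*\|_1+\tfrac14\big(1-\|u-u^*\|_1\big)\ge\tfrac54 .
\]
At the other zeros of $f$ we have $F(g(u),u)\ge\frac74-\frac12=\frac54$.
\end{proof}

\subsection{Step 2 -- From the formula to a discrete action}

Write $q=(q^1,q^2,q')$, and let $w'$ be the vector of all coordinates of $\RR^{2n}$ other than $q^1,q^2,p^2$. Let $\nu$ be a large integer, and put $N=2(k+1)\nu+1$. Define $S_1,\dots,S_N$ as follows. For each $l=0,\dots,k$ in turn, take
\[
\nu\text{ copies of }-\tfrac1\nu F^l(q^1,q^2),\quad\text{followed by }\nu\text{ copies of }\tfrac2\nu|p^2| .
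\]
The last function is $S_N=\frac1{100}\big(\sqrt{1+|w'|^2}-1\big)$. We take $\nu$ so large that all $S_j$ are $1$-Lipschitz, and define $A$ by \eqref{eq:action}.

\begin{lemma}\label{lem:gap}
If $\alpha^-$ and $\alpha^+$ are joined, then $\mu(A)\ge-1$. Otherwise $\mu(A)\le-\frac54$.
\end{lemma}

\begin{proof}
Let $A^0=A-S_N(z_N)\le A$. Subtracting $w'(z_N)$ from the $w'$-part of every $z_j$ preserves $\xi$ and $A^0$, and makes the last term of $A$ vanish. So $\mu(A)=\mu(A^0)$ by Lemma \ref{lem:minmax}.

The function $A^0$ is convex in $(p_1,\dots,p_N)$. Its infimum over these variables is $-\infty$ unless $(q_1,\dots,q_N)$ lies in the following closed convex set $\cT\subset\RR^{nN}$. At the steps with $S_j=\frac2\nu|p^2|$, the difference $q_j-q_{j-1}$ is parallel to the second axis and has length at most $2/\nu$. At all other steps $q_j=q_{j-1}$.

On $\cT$ the coordinates $q_j^1$ have a common value $s$, and the $q_j'$ have a common value $q'$. The coordinates $q_j^2$ have a common value $u_l$ along the copies of $F^l$. The infimum of $A^0$ equals $-F(s,u)$. Thus the projection
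\[
\{A^0<t\}\longrightarrow\RR^{nN}\setminus\cT_t,\qquad\cT_t=\cT\cap\{F\le-t\},
\]
is a surjection from an open set, with convex fibers. It is therefore a homotopy equivalence.

This projection maps $E^-$ isomorphically onto the orthogonal complement of the diagonal $\RR^n\subset\RR^{nN}$. Since $\cT$ is the product of this diagonal and a compact convex set, a large sphere $\Sigma_\lambda$ projects to a generator of $\widetilde H_{i-1}(\RR^{nN}\setminus\cT)$. Alexander duality gives $\widetilde H_{i-1}(\RR^{nN}\setminus Z)\cong\check H_c^n(Z)$, naturally in the closed set $Z$. The generator of $\check H^n_c(\cT)$ is pulled back from $\RR^n$ by the proper map $\pi=(s,u_0,q')$. We conclude that
\[
\Sigma_\lambda\text{ bounds in }\{A^0<t\}\iff\pi^*:\check H_c^n(\RR^n)\to\check H^n_c(\cT_t)\text{ is zero}.
\]

Suppose that the solutions are joined. Interpolating linearly between consecutive coordinates of the path of Lemma \ref{lem:encode}, we get a proper map $\RR^n\to\cT_{-1}$. Its composition with $\pi$ is $(s,\tau,q')\mapsto(s,u_0(\tau),q')$, which has degree one. So $\pi^*\ne0$ for $t=-1$, and $\mu(A^0)\ge-1$.

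Suppose that they are not joined. The map $(s-g(u),f(u),q')$ is at bounded distance from $\pi$, so it is properly homotopic to $\pi$. For $t>-\frac54$ it does not take the value $0$ on $\cT_t$, by Lemma \ref{lem:encode}. So $\pi^*=0$ for these $t$, and $\mu(A^0)\le-\frac54$.
\end{proof}

\subsection{Step 3 -- Smoothing and cutting off}

Each $F^l$ is a sum of polynomially many terms. Each term is a piecewise linear function of one variable, or a product of two bounded such functions. Write each piecewise linear function as an affine function plus a linear combination of terms $|t-t_0|$. Replace every absolute value $|t|$, including $|p^2|$, by $\sqrt{t^2+\vartheta^2}$.

For a suitable polynomially small $\vartheta$, independent of $\nu$, this changes $A$ by at most $\frac1{50}$ uniformly. We then choose $\nu$ polynomially large, so that the smoothed functions, still denoted by $S_j$, satisfy
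\[
|S_j(0)|,\ |\nabla S_j|,\ \|D^2S_j\|\le\tfrac1{100}.
\]
From now on $A$ is their discrete action. The definition of $F$ shows that $\bar S=\sum_jS_j$ satisfies $\bar S(w)\ge|w|/100-C(k+L)$ and $\bar S(0)\le C(k+L)$.

\begin{lemma}\label{lem:local}
Let $(S_j)$ and $(S_j')$ be $1$-Lipschitz functions that agree on $\BB_{\rho/2}$, where $\rho\ge8r$. Suppose that their sums $\bar S$ and $\bar S'$ both exceed $\bar S(0)+7r^2$ outside $\BB_{\rho/4}$. Then their discrete actions satisfy $\mu(A)=\mu(A')$.
\end{lemma}

\begin{proof}
Let $\bar z$ be the mean of the $z_j$. On $\cN$ we have $|A(z)-\bar S(\bar z)|\le|\xi|^2+\sqrt N|\xi|\le3r^2$. The disc of radius $r$ in $E^-$ then shows that $\mu(A)\le\bar S(0)+3r^2$. So in Lemma \ref{lem:minmax} we may use only the cycles on which $A\le\bar S(0)+4r^2$. On such a cycle $|\bar z|\le\rho/4$. Hence all $z_j$ lie in $\BB_{\rho/2}$, and $A=A'$ on the cycle. This gives $\mu(A')\le\mu(A)$, and the argument is symmetric.
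\end{proof}

For a polynomially large integer $\rho$, put
\[
\widehat S_j(w)=\beta(w/\rho)\big(S_j(w)-\rho/50\big).
\]
On $\BB_\rho$ we have $-\rho/25\le S_j-\rho/50\le0$. So $\widehat S_j\le0$, $|\nabla\widehat S_j|\le1$ and $\|D^2\widehat S_j\|\le\frac1{100}+C/\rho\le\frac13$. By Lemma \ref{lem:small}, $\widehat S_j$ generates an element of $\cC_\rho$. Let $\varphi\in\cC_1^N$ be the composition of these maps, rescaled to $\BB_1$.

The function $S_j'=\widehat S_j+\rho/50$ equals $S_j$ on $\BB_{\rho/2}$, is at least $S_j$ on $\BB_\rho$, and equals $\rho/50$ outside $\BB_\rho$. So Lemma \ref{lem:local} applies when $\rho$ is polynomially large. Together with Lemma \ref{lem:minmax} it gives $\rho^2c_-(\varphi)=\mu(A)-N\rho/50$. Since all $\widehat S_j\le0$, we also have $c_+(\varphi)=0$. By Lemma \ref{lem:gap},
\[
\rho^2\gamma(\varphi)-\frac{N\rho}{50}\quad
\begin{cases}
\le1.02&\text{if $\alpha^-$ and $\alpha^+$ are joined,}\\
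\ge1.23&\text{otherwise.}
\end{cases}
\]

Take $\eps=1/(20\rho^2)$. An $\eps$-approximation of $\gamma(\varphi)$, or of $\cB(\varphi)$, distinguishes the two cases. The numbers $N$ and $1/\eps$ are polynomial. The generating functions are given by explicit elementary formulas, so they can be evaluated in time polynomial in the size of the formula and in the number of digits required. As $n$ is fixed, a sample with polynomial mesh parameter can be written down in polynomial time. This proves PSPACE-hardness.

\subsection{Polynomial space}

Apply Theorem \ref{thm:main} with error at most $\eps/2$. Cubes and cells have names of polynomial length. One can decide in polynomial space whether a name denotes a leaf or a cell, and compute the values $f^\pm$ and the entries of the boundary matrix.

Round the endpoints of the output to a grid with spacing at most $\eps/2$ that contains $\pm b$. Only polynomially many intervals can then occur. By Section \ref{sec:complexity}, the multiplicity of each is an alternating sum of ranks of submatrices of the boundary matrix. The rank of a matrix over $\ZZ_2$ can be computed in $\mathrm{NC}^2$ \cite{Mul}, and hence in space polylogarithmic in its size. Our matrices have exponential size, so polynomial space suffices. The spectral norm is read from the two infinite bars. This completes the proof of Theorem \ref{thm:hard}.\qed

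\begin{remark}
The reduction uses the degree of freedom $(q^1,p^1)$ to store $s$, and $(q^2,p^2)$ to run through the variables of the formula. It therefore says nothing about the plane. It also uses a polynomially small $\eps$. For fixed $\eps$, the only lower bound we prove is the one in Theorem \ref{thm:sharp}.
\end{remark}

\end{document}
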